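\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amsfonts}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[An exact closing equation at infinity]{An exact closing equation at a monodromic infinity\\ in planar piecewise linear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Planar piecewise linear systems formed by two foci and a straight separation line are studied near infinity. Freire, Ponce, Torregrosa, and Torres showed that a non-hyperbolic periodic orbit at infinity is either a reversible center or a weak-focus of order $n\le3$, from which $n$ limit cycles can bifurcate. A short, self-contained proof is given. By subtracting the first integrals of the two zones, the closing equation is written exactly as a constant plus a weighted integral of a quadratic polynomial. The constant and the three coefficients of the polynomial act as Liapunov quantities, so only the linear terms of the half-return maps are needed. The same equation gives the exact cyclicity of every center at infinity.
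\end{abstract}

\maketitle

\section{Introduction and main results}\label{se:1}

Two planar linear systems glued along a straight line can have three crossing limit cycles, see \cite{HY12,LP12}, and according to the recent preprint \cite{XY26} they cannot have more. One source of such cycles is the periodic orbit at infinity. A single cycle was obtained from it in \cite{LP99,GLN15}. Freire, Ponce, Torregrosa, and Torres \cite{FPTT21} then classified the centers and weak-foci at infinity, and showed that three cycles can be born there. Our purpose is to give a simpler proof of their results.

\medskip

The proof in \cite{FPTT21} expands the half-return maps and the flight times up to fourth order, discusses the common zeros of the resulting coefficients, and differentiates these coefficients with respect to the parameters. In \cite{CFGN23} the flight times are avoided by means of the integral characterization of \cite{CF21}, but the expansion at infinity is still computed order by order. The centers can also be recovered from the global study of period annuli in \cite{CFN23}, which does not deal with weak-foci. Here no coefficient of a half-return map is computed beyond the linear one. A single identity replaces the expansions, and the maximal order is three because a quadratic polynomial has three coefficients.

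\medskip

We consider the canonical form for which the theorems of \cite{FPTT21} are stated,
\begin{equation}\label{eq:sys}
\left\{\begin{array}{l}
\dot x=2\gamma_\Lambda x-y-b_\Lambda,\\
\dot y=(1+\gamma_\Lambda^2)(x-x_\Lambda),
\end{array}\right.
\qquad b_L=b,\quad b_R=-b,
\end{equation}
where $\Lambda=L$ for $x<0$ and $\Lambda=R$ for $x>0$. The five real parameters are collected in $\mu=(\gamma_R,b,x_R,\gamma_L,x_L)$; the parameter $\alpha_\Lambda$ of \cite{FPTT21} is $(1+\gamma_\Lambda^2)x_\Lambda$. Each linear system has eigenvalues $\gamma_\Lambda\pm\ii$ and a real or virtual equilibrium $(x_\Lambda,y_\Lambda)$, with
\[
y_\Lambda=2\gamma_\Lambda x_\Lambda-b_\Lambda.
\]
Orbits cross the line $x=0$ wherever $|y|>|b|$, so there is no sliding near infinity.

\medskip

As in \cite{FPTT21}, we use the reciprocal of the ordinate as a coordinate on this line. For small $u>0$, the orbit through $(0,1/u)$ first meets the line again at $(0,1/L(u))$ in forward time and at $(0,1/R(u))$ in backward time, with $L(u),R(u)<0$. We will see that the displacement map
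\[
\Delta(u)=L(u)-R(u)=\Delta_1u+\Delta_2u^2+\cdots
\]
is analytic at $u=0$. The return map is $L\circ R^{-1}$. Hence the small positive zeros of $\Delta$ are the periodic orbits of big amplitude, the simple ones are hyperbolic limit cycles, and infinity is stable (unstable) if $\Delta(u)$ is positive (negative) for small $u>0$. The periodic orbit at infinity is \emph{hyperbolic} if $\Delta_1\ne0$, a \emph{weak-focus of order} $n\ge1$ if $\Delta_{n+1}$ is the first non-zero coefficient, and a \emph{center} if $\Delta\equiv0$.

The system is \emph{time-reversible} with respect to $y=0$ or $x=0$ if, outside the separation line, it is preserved by $(x,y,t)\mapsto(x,-y,-t)$ or by $(x,y,t)\mapsto(-x,y,-t)$, respectively.

\begin{theorem}\label{thm:1}
Infinity is a center of \eqref{eq:sys} if and only if the system is time-reversible with respect to $y=0$ or $x=0$. The first symmetry holds exactly when $b=\gamma_L=\gamma_R=0$, and the second exactly when $b=\gamma_L+\gamma_R=x_L+x_R=0$.
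\end{theorem}

\begin{theorem}\label{thm:2}
The periodic orbit at infinity of \eqref{eq:sys} has the following properties.
\begin{enumerate}[(a)]
\item It is hyperbolic if and only if $\gamma_L+\gamma_R\ne0$. It is stable if this sum is positive and unstable if it is negative.
\item Let $\gamma_L+\gamma_R=0$. If $y_L=y_R$ and $b=0$, it is a center. Otherwise it is a weak-focus, stable for $\sigma>0$ and unstable for $\sigma<0$, according to the following table, all of whose cases occur.
\[
\begin{array}{c|l|c}
\text{order}&\text{conditions}&\sigma\\ \hline
1& y_L\ne y_R& y_R-y_L\\
2& y_L=y_R,\ b\ne0,\ x_L\ne x_R& \gamma_L(x_L^2-x_R^2)\\
3& y_L=y_R,\ b\ne0,\ x_L=x_R& -\gamma_Lx_L
\end{array}
\]
\item At most $n$ limit cycles bifurcate from a weak-focus of order $n$. There are arbitrarily small perturbations of the first $n$ components of $\mu$ that produce $n$ hyperbolic limit cycles arbitrarily near infinity. The bifurcation has co-dimension $n$, in the sense that $\Delta_1,\dots,\Delta_n$ can replace these components as local coordinates.
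\end{enumerate}
\end{theorem}

These are Theorems~3 and~4 of \cite{FPTT21}, with the stability conditions and co-dimensions of its Theorems~7 and~8. (There, the systems with both symmetries are listed only under the first one.) Our method also gives the \emph{cyclicity} of the centers, that is, the largest number of limit cycles that appear arbitrarily near infinity under arbitrarily small changes of $\mu$.

\begin{theorem}\label{thm:3}
A center at infinity of \eqref{eq:sys} has cyclicity $3$ if $x_L=x_R$, and cyclicity $2$ otherwise.
\end{theorem}

Thus the lower bounds in \cite[Section~6]{FPTT21} are sharp, except for $\gamma_L=\gamma_R=0$ and $x_L=-x_R\ne0$, where the bound found there is $1$. The upper bound $3$ would also follow from \cite{XY26}, which we do not use.

\medskip

Several ingredients are borrowed, although all are proved below. The relations in Lemma~\ref{lem:4} are the form taken near infinity by the integral characterization of Carmona and Fern\'andez-S\'anchez \cite{CF21}, and the integrands of the two zones are compared in \cite{CFN23} when $b=0$. Half-return maps are derived from a logarithmic first integral in \cite{AP26} for real eigenvalues, and first integrals provide focus quantities at fold--fold points in \cite{FG26}. Detecting centers by comparing the values of a function at pairs of corresponding points is familiar from Li\'enard equations, see \cite{Che76}. What we add is Proposition~\ref{prop:5}. It rests on the fact that the singularities of the two first integrals at infinity cancel, so that one can integrate \emph{through} infinity along the separation line.

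\medskip

Section~\ref{se:2} establishes the closing equation. Theorems~\ref{thm:1} and~\ref{thm:2} are deduced from it in Sections~\ref{se:3} and~\ref{se:4}. Section~\ref{se:5}, which is not needed for them, proves Theorem~\ref{thm:3}.

\section{Half-return maps and the closing equation}\label{se:2}

For $\Lambda\in\{L,R\}$ we set
\[
k_\Lambda=(1+\gamma_\Lambda^2)x_\Lambda^2,\qquad
F_\Lambda(s)=1-y_\Lambda s+\frac{k_\Lambda s^2}{1+b_\Lambda s}.
\]
Throughout, analytic means jointly analytic in the variable and in $\mu$, and ``small'' is uniform for $\mu$ in a bounded set.

\begin{lemma}\label{lem:4}
The maps $L$ and $R$ extend analytically to $u=0$, with
\begin{equation}\label{eq:lin}
L(u)=-\e^{-\pi\gamma_L}u+O(u^2),\qquad R(u)=-\e^{\pi\gamma_R}u+O(u^2).
\end{equation}
There are functions $H_\Lambda(s)$, defined for small $s\ne0$, such that $H_\Lambda(s)+\log|s|$ is analytic at $0$, $H_\Lambda'(s)=-1/(sF_\Lambda(s))$, and, for small $u>0$,
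\begin{equation}\label{eq:H}
H_L(L(u))=H_L(u)+\pi\gamma_L,\qquad H_R(R(u))=H_R(u)-\pi\gamma_R.
\end{equation}
\end{lemma}

\begin{proof}
Fix a zone and write $\gamma=\gamma_\Lambda$, $\lambda=\gamma+\ii$, and $p=y_\Lambda-\lambda x_\Lambda$. Upper signs refer to $L$ and lower signs to $R$. In the coordinate $z=y-\lambda x-p$ the linear system is $\dot z=\lambda z$, and $x=x_\Lambda-\im z$. So its solution starting at $(0,1/u)$ satisfies
\[
u\,x(t)=ux_\Lambda-\im\bigl(\e^{\lambda t}(1-pu)\bigr).
\]
At $u=0$ the right-hand side is $-\e^{\gamma t}\sin t$, whose zeros are simple. By the Implicit Function Theorem, the first forward (backward) return to $x=0$ occurs at an analytic time $\tau=\pm\pi+O(u)$, after an arc lying in $x<0$ (in $x>0$). The arrival point $(0,1/v)$ is given by
\begin{equation}\label{eq:arr}
1/v-p=\e^{\lambda\tau}(1/u-p).
\end{equation}
Thus $u/v=pu+\e^{\lambda\tau}(1-pu)$ is analytic and equals $-\e^{\pm\pi\gamma}$ at $u=0$, which proves \eqref{eq:lin}.

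Since $v<0<u$ and $\tau\mp\pi$ is small, \eqref{eq:arr} can be written with principal logarithms as
\[
\log\frac{1-pv}{|v|}-\log\frac{1-pu}{|u|}=\lambda\tau\mp\ii\pi.
\]
Multiply by $1+\ii\gamma$ and take real parts. The time disappears, because $(1+\ii\gamma)\lambda=\ii(1+\gamma^2)$, and we obtain \eqref{eq:H} with
\[
H_\Lambda(s)=-\log|s|+\re\bigl[(1+\ii\gamma)\log(1-ps)\bigr].
\]
Finally, using $2\gamma x_\Lambda-y_\Lambda=b_\Lambda$,
\begin{align*}
-sH_\Lambda'(s)=\re\frac{1+\ii\gamma}{1-ps}
&=\frac{1-y_\Lambda s+2\gamma x_\Lambda s}{(1-y_\Lambda s+\gamma x_\Lambda s)^2+x_\Lambda^2s^2}\\
&=\frac{1+b_\Lambda s}{(1-y_\Lambda s)(1+b_\Lambda s)+k_\Lambda s^2}=\frac1{F_\Lambda(s)}.\qedhere
\end{align*}
\end{proof}

We now subtract the two functions $H_\Lambda$. The result involves the four constants
\begin{equation}\label{eq:c}
\begin{aligned}
c_0&=\pi(\gamma_L+\gamma_R),&\qquad c_1&=y_R-y_L=2(b+\gamma_Rx_R-\gamma_Lx_L),\\
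c_2&=k_L-k_R,& c_3&=-b(k_L+k_R+bc_1),
\end{aligned}
\end{equation}
and the weight $w(s)=\bigl[(1-b^2s^2)F_L(s)F_R(s)\bigr]^{-1}$, which satisfies $w(0)=1$.

\begin{proposition}\label{prop:5}
Near $u=0$ we have $\Delta(u)=u\,U(u)D(u)$, where $U$ is analytic and positive, and
\begin{equation}\label{eq:D}
D(u)=c_0+\int_{L(u)}^{u}(c_1+c_2s+c_3s^2)\,w(s)\,ds.
\end{equation}
\end{proposition}

\begin{proof}
For small $u>0$ define $D(u)=H_R(L(u))-H_R(R(u))$. With $s_\theta=\theta L(u)+(1-\theta)R(u)<0$ we have
\[
D(u)=\Delta(u)\int_0^1H_R'(s_\theta)\,d\theta=\frac{\Delta(u)}{u}\int_0^1\frac{d\theta}{(-s_\theta/u)F_R(s_\theta)}.
\]
By \eqref{eq:lin} the last integral is analytic and positive at $u=0$, and we call it $1/U(u)$.

On the other hand, \eqref{eq:H} gives $D(u)=c_0+G(u)-G(L(u))$ with $G=H_L-H_R$. The terms $\log|s|$ cancel, so $G$ is analytic at $0$, and
\[
G'=\frac{F_L-F_R}{sF_LF_R}
=\frac{1}{F_LF_R}\left(c_1+\frac{k_Ls}{1+bs}-\frac{k_Rs}{1-bs}\right)
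=(c_1+c_2s+c_3s^2)\,w.\qedhere
\]
\end{proof}

Put $I_0=1$ and $I_j(u)=\int_{L(u)}^us^{j-1}w(s)\,ds$ for $j=1,2,3$. From \eqref{eq:lin} and $w(0)=1$,
\begin{equation}\label{eq:I}
D=\sum_{j=0}^3c_jI_j,\qquad I_j(u)=m_ju^j+O(u^{j+1}),
\end{equation}
where $m_0=1$ and $m_j=\bigl(1-(-\e^{-\pi\gamma_L})^j\bigr)/j$ for $j\ge1$. All we need about these numbers is that $m_0,m_1,m_3$ are positive and that $m_2$ has the sign of $\gamma_L$.

\section{Characterization of the centers}\label{se:3}

By \eqref{eq:I}, $D$ vanishes to order at least two exactly on the set $M=\{c_0=c_1=0\}$. This set is parametrized by $(\gamma_L,x_L,x_R)\in\mathbb{R}^3$, and on it \eqref{eq:c} reads
\begin{equation}\label{eq:M}
\begin{aligned}
\gamma_R&=-\gamma_L,&\qquad b&=\gamma_L(x_L+x_R),\\
c_2&=(1+\gamma_L^2)(x_L^2-x_R^2),& c_3&=-(1+\gamma_L^2)(x_L^2+x_R^2)\,b.
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
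The conditions for the two symmetries are obtained by substituting them in \eqref{eq:sys} and comparing coefficients. Under the first one, orbits consist of circular arcs centered on $y=0$, so $L(u)=R(u)=-u$. Under the second one, the reflection takes the forward arc from $(0,1/u)$ onto the backward arc, so again $L=R$.

Conversely, a center lies in $M$. If $b\ne0$, then $\gamma_L\ne0$ and $x_L+x_R\ne0$ by \eqref{eq:M}. Hence $m_2\ne0$ and $c_3\ne0$, so $D$ has the non-zero leading term $m_2c_2u^2$ if $c_2\ne0$, and $m_3c_3u^3$ if $c_2=0$. This is impossible for a center. Therefore $b=0$, and \eqref{eq:M} gives $\gamma_L=0$ or $x_L+x_R=0$. These are the two symmetric cases.
\end{proof}

\section{Weak-foci and their perturbations}\label{se:4}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
(a) Proposition~\ref{prop:5} gives $\Delta_1=\pi U(0)(\gamma_L+\gamma_R)$.

\smallskip

(b) Now $c_0=0$. The order and the stability of a weak-focus are given by the degree and the sign of the leading term of $D$. If $y_L\ne y_R$, this term is $m_1c_1u$. Otherwise $\mu\in M$, and the previous proof shows that $b=0$ gives a center, while $b\ne0$ gives the leading term $m_2c_2u^2$ if $x_L\ne x_R$ and $m_3c_3u^3$ if $x_L=x_R$. By \eqref{eq:M}, the signs are those in the table. For $\gamma_L=-\gamma_R=1$, the three orders occur at $(b,x_L,x_R)=(1,0,0)$, $(1,1,0)$, and $(2,1,1)$.

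\smallskip

(c) Let $\mu^*$ give a weak-focus of order $n$, and mark values at $\mu^*$ with a star. We have just seen that $c_j^*=0$ for $j<n$, that $c_n^*\ne0$, and that $m_0^*,\dots,m_n^*\ne0$. The $n$-th derivative of $D$ does not vanish near $(u,\mu)=(0,\mu^*)$. By Rolle's Theorem, for $\mu$ near $\mu^*$ the function $D$ has at most $n$ zeros, counted with multiplicity, in a fixed interval around $0$.

Next, $c_0,\dots,c_{n-1}$ can replace the first $n$ components of $\mu$ as local analytic coordinates. Indeed, in \eqref{eq:c} we solve first for $\gamma_R$ from $c_0$; then, if $n=3$, for $x_R$ from $c_2$, which is possible since $b^*=2\gamma_L^*x_R^*\ne0$; and finally, if $n\ge2$, for $b$ from $c_1$. By \eqref{eq:I}, $(\Delta_1,\dots,\Delta_n)$ is obtained from $(c_0,\dots,c_{n-1})$ through an analytic triangular matrix with diagonal entries $U(0)m_j\ne0$. This proves the assertion on the co-dimension.

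To produce the cycles, write
\[
P(r)=m_n^*c_n^*(r-1)\cdots(r-n)=\sum_{j=0}^na_jr^j,
\]
and choose $c_j=\varepsilon^{n-j}a_j/m_j^*$ for $j<n$. As $\varepsilon\to0^+$ we have $\mu\to\mu^*$ and, by \eqref{eq:I},
\[
\varepsilon^{-n}D(\varepsilon r)\longrightarrow P(r)\qquad\text{for } 0\le r\le n+1.
\]
So, for small $\varepsilon>0$, the function $D$ changes sign $n$ times in $(0,(n+1)\varepsilon)$. By the upper bound these $n$ zeros are simple, and they give $n$ hyperbolic limit cycles.
\end{proof}

For $n=1$ the direction of the bifurcation is also visible. Since $D$ is monotone and $D(0)=c_0$, the cycle exists precisely when $c_0c_1<0$, and its stability is opposite to that of infinity.

As an example, take the weak-focus $\gamma_L=-\gamma_R=-1/8$, $b=-1/4$, $x_L=x_R=1$ of \cite[Section~7]{FPTT21}. Here $c_0=c_1=c_2=0$, $c_3=65/128$, and $U(0)=\e^{\pi/8}$, so that
\[
\Delta_4=U(0)\,m_3c_3=\frac{65}{384}\,\e^{\pi/8}\bigl(1+\e^{3\pi/8}\bigr),
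\]
in agreement with the value obtained there from the fourth-order expansions.

\section{Limit cycles from the centers}\label{se:5}

The upper bound below follows Bautin's scheme of division and derivation, see \cite{Rou98}. Because of \eqref{eq:I}, only four terms have to be handled.

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Let $\mu^*\in M$ give a center, and put $N=3$ if $x_L^*=x_R^*$ and $N=2$ otherwise. By \eqref{eq:M}, $\mu^*$ is a limit of points of $M$ with $b\ne0$ and the same value of $x_L-x_R$. They are weak-foci of order $N$, so the cyclicity is at least $N$ by Theorem~\ref{thm:2}(c).

For the upper bound we work near $(0,\mu^*)$, with $(c_0,c_1,\gamma_L,x_L,x_R)$ as coordinates for the parameters, and we write $I_j=u^jJ_j$. At the points of $M$ with $\gamma_L=0$, the weight $w$ is even and $L(u)=-u$, so $J_2\equiv0$. Hence $J_2=\gamma_LK$ on $M$, with $K(u,\gamma_L,x_L,x_R)$ analytic. At $u=0$ we have $K=(1-\e^{-2\pi\gamma_L})/(2\gamma_L)>0$, the value for $\gamma_L=0$ being $\pi$. By \eqref{eq:M}, on $M$,
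\[
c_2J_2+c_3uJ_3=(1+\gamma_L^2)\,b\,Q,\qquad\text{where } Q=(x_L-x_R)K-(x_L^2+x_R^2)\,uJ_3.
\]
Outside $M$ the two sides therefore differ by $c_0A+c_1B$, with $A$ and $B$ analytic, and
\[
D=c_0(1+u^2A)+c_1u(J_1+uB)+(1+\gamma_L^2)\,b\,u^2Q.
\]
If $x_L^*\ne x_R^*$, then $Q(0,\mu^*)\ne0$. Otherwise we separate the two terms of $Q$. In both cases,
\[
D=\sum_{j=0}^Nd_j(\mu)\,u^jE_j(u,\mu),\qquad E_j\text{ analytic},\quad E_j(0,\mu^*)\ne0.
\]
For $\mu$ near $\mu^*$, such a sum has at most $N$ zeros in a fixed interval $(0,\delta)$, unless all the $d_j(\mu)$ vanish. This is clear if only $d_0$ is non-zero. Otherwise, dividing by $E_0$ and differentiating gives a sum of the same kind with coefficients $d_1,\dots,d_N$, and the claim follows from Rolle's Theorem by induction on $N$. When all the $d_j(\mu)$ vanish, $D$ has no isolated zeros. So the cyclicity is at most $N$.
\end{proof}

\end{document}
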